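\documentclass[11pt]{article}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\MA}{Monge-Amp\`ere}
\DeclareMathOperator{\co}{co}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of the zero-viscosity limit\\ for Lagrangian flow in the adhesion model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the adhesion model of cosmology, matter is carried by a solution of the Burgers system
with vanishing viscosity $\eps$. For Lipschitz, semi-concave initial potentials, Liu and Pego
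proved that the Lagrangian flows converge to a sticky, surjective flow, determined uniquely by a
differential inclusion. We give a short proof of this theorem. The viscous velocity is an
average over characteristics of nearly minimal action, and is therefore an approximate
supergradient of the \emph{inviscid} potential. The convergence follows from this inequality,
with no use of compactness, of semi-concavity of the viscous potentials, or of convergence of
these potentials or their gradients. It is uniform in space, with rate
$\sqrt{\eps\log(1/\eps)}$. We also obtain brief proofs of the results of Liu and Pego that
compare the limiting mass distribution with a \MA\ measure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The adhesion model describes how a nearly uniform distribution of matter collects into sheets,
filaments and clusters; see \cite{GSS} for a survey. Its velocity field is the gradient
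$v^\eps=\nabla u^\eps$ of the solution of
\begin{equation}\label{e:burgers}
\D_t u^\eps+\tfrac12|\nabla u^\eps|^2=\tfrac12\eps\Delta u^\eps,\qquad u^\eps(\cdot,0)=\vp ,
\end{equation}
and the particle initially at $y\in\R^d$ moves according to
\begin{equation}\label{e:ode}
\D_t X^\eps_t(y)=v^\eps_t(X^\eps_t(y)),\qquad X^\eps_0(y)=y .
\end{equation}
(A subscript $t$ denotes evaluation at time $t$.) For $\eps=0$ the potential is given by the
Hopf-Lax formula
\begin{equation}\label{e:HL}
u_t(x)=\min_y F_t(x,y),\qquad F_t(x,y)=\frac{|x-y|^2}{2t}+\vp(y).
\end{equation}
Its gradient jumps across shocks, which is where mass accumulates, so one cannot simply put
$\eps=0$ in \eqref{e:ode}.

Liu and Pego \cite[Theorem~2.5]{LP} determined the limit when $\vp$ is Lipschitz and
semi-concave. The flows $X^\eps$ converge to a locally Lipschitz flow $X$, each map $X_t$ is
onto, and paths that meet never separate. Each path is the only Lipschitz solution of
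\begin{equation}\label{e:incl}
\dot x_t\in\D u_t(x_t)\quad\text{for a.e. } t>0,\qquad x_0=y,
\end{equation}
where $\D u_t$ is the set of supergradients of $u_t$. On this theorem they based a comparison
between the mass measure transported by $X_t$ and the \MA\ measure that is used in the
reconstruction method of Brenier et al.~\cite{BFH}.

\subsection{Present results}
Our purpose is to give a simpler proof of this theorem, with the same hypotheses and constants.
The precise statement is Theorem~\ref{t:main}. The proof rests on the inequality
\begin{equation}\label{e:key0}
u_t(z)\le u_t(x)+v^\eps_t(x)\cdot(z-x)+\frac{\lambda}{1+\lambda t}\frac{|z-x|^2}{2}+\delta
\qquad\text{for all } x,z\in\R^d,
\end{equation}
where $\lambda$ is the semi-concavity constant of $\vp$ and $\delta=O(\eps\log(1/\eps))$.
Here the velocity is viscous, but the potential is inviscid. With $\delta=0$,
inequality \eqref{e:key0} would say that $v^\eps_t(x)\in\D u_t(x)$. So the viscous paths, for all
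values of $\eps$, are approximate solutions of the \emph{same} inclusion \eqref{e:incl}.
One estimate for the distance between two approximate solutions then gives convergence,
uniqueness and stickiness. Surjectivity holds because the straight line from a minimizer in
\eqref{e:HL} is an exact solution.

To obtain \eqref{e:key0}, we note that each trial point $y$ in \eqref{e:HL} yields a paraboloid
lying above $u_t$. We average these paraboloids with the weight $e^{-F_t(x,y)/\eps}$. The average
slope at $x$ is exactly $v^\eps_t(x)$, and Jensen's inequality bounds the average height.

\subsection{Related literature}
Two earlier proofs are closest to ours. Liu and Pego \cite{LP} show that $u^\eps_t$ is
semi-concave, using log-convexity and a symmetry of \eqref{e:burgers}, and extract limits of
$X^\eps$ by the Arzel\`a-Ascoli theorem. They identify these limits by combining the Laplace
principle for $u^\eps$, a convergence theorem for subgradients, weak compactness in $L^1$, and
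Mazur's theorem.

Bogaevsky \cite{B04} (see also \cite{B06}) had earlier proved convergence, stickiness and
surjectivity for smooth periodic data, allowing a potential force. He bounds the second
derivatives of $u^\eps$ from above by the maximum principle, takes the convergence $u^\eps\to u$
as known, and shows that the paths form a Cauchy family by adding the supergradient inequalities
for two viscous potentials. Lemma~\ref{l:compare} below is his computation, applied to the single
potential $u$. He then identifies the forward velocity of the limit at every time, by means of a
separate existence theory for discontinuous gradient equations. That description is finer than
\eqref{e:incl}, and we do not reprove it. Khanin and Sobolevski \cite{KS} study its extension to
convex Hamiltonians.

The individual devices that we use are classical. The representation of $v^\eps$ as a weighted
average goes back to Hopf \cite{Hopf}, and approximate subgradients to Br{\o}ndsted and
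Rockafellar \cite{BR}. Moving both endpoints of a trial path is a standard way to prove
semi-concavity, and it is well known that minimizers generate straight characteristics
\cite{CS}. Passing to the limit in an integrated variational inequality is a basic technique for
gradient flows \cite{Brezis,AGS}. The size of $\delta$ matches the sharp rate for $u^\eps-u$
found by Chaintron and Daudin \cite{CD}, and bounds on the Laplace integral similar to ours appear
in the work of Z.~Liu, Tran and Yu \cite{LTY}. A rate for $X^\eps$ of the same order as ours could
also be obtained by inserting the result of \cite{CD} into Bogaevsky's estimate.

\subsection{Discussion}
Both earlier proofs pass through two facts about the viscous potentials: they are semi-concave
uniformly in $\eps$, and they converge to $u$. Each proof then needs a further body of theory to
identify the limiting paths. Deriving \eqref{e:key0} directly by averaging replaces the first two
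steps, and the identification is reduced to integrating \eqref{e:key0} in time. Beyond the
Cole-Hopf formula, the tools that remain are supporting planes, a.e.\ differentiability of
Lipschitz functions, Jensen's inequality and the Gaussian integral. We do not know whether the
logarithm in the resulting rate can be removed.

\subsection{Plan of the paper}
Section~\ref{s:flow} contains the complete proof of the main theorem. The other two sections are
applications. In Section~\ref{s:mass} we show that the mass measure and the \MA\ measure have
equal absolutely continuous parts. In Section~\ref{s:sector} we recover the criterion of
\cite{LP} for these measures to differ in a planar Riemann problem.

\section{Convergence of the Lagrangian flows}\label{s:flow}

A function $f$ is \emph{$\lambda$-concave} if $f-\frac12\lambda|\cdot|^2$ is concave.
Equivalently, at every point $f$ is touched from above by a paraboloid with Hessian $\lambda I$.
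Throughout the paper, $\vp\colon\R^d\to\R$ is $K$-Lipschitz and $\lambda$-concave, with
$\lambda\ge0$. For $t>0$ and $\delta\ge0$ we put $\lambda_t=\lambda/(1+\lambda t)$ and
\begin{equation}\label{d:Ddelta}
\D^\delta u_t(x)=\bigl\{q\in\R^d:\ u_t(z)\le u_t(x)+q\cdot(z-x)+\tfrac12\lambda_t|z-x|^2+\delta
\ \text{ for all } z\bigr\}.
\end{equation}
We will see that $u_t$ is $\lambda_t$-concave. Thus $\D u_t:=\D^0u_t$ is the usual
superdifferential, which is the one used in \cite{LP}.

\subsection{Trial points and minimizers}
Let $\theta=1/(1+\lambda t)$, and let $y$ be any point where $\vp$ is differentiable. Use
$y+\theta h$ as a trial point in the formula \eqref{e:HL} for $u_t(x+h)$. Since
$\vp(y+\theta h)\le\vp(y)+\theta\nabla\vp(y)\cdot h+\frac12\lambda\theta^2|h|^2$ and
$(1-\theta)^2/t+\lambda\theta^2=\lambda_t$, we get
\begin{equation}\label{e:trial}
u_t(x+h)\le F_t(x,y)+\Bigl((1-\theta)\frac{x-y}{t}+\theta\nabla\vp(y)\Bigr)\cdot h
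+\tfrac12\lambda_t|h|^2\qquad\text{for all } x,h .
\end{equation}
We apply this first to a minimizer of $F_t(x,\cdot)$. One exists because $F_t(x,\cdot)$ is
continuous and grows quadratically.

\begin{lemma}\label{l:min}
Let $t>0$, let $y$ minimize $F_t(x,\cdot)$, and put $a=(x-y)/t$. Then:
\begin{itemize}
\item[(i)] $\nabla\vp(y)$ exists and equals $a$, and
$F_t(x,z)-u_t(x)\le\frac{1+\lambda t}{2t}|z-y|^2$ for all $z$.
\item[(ii)] $a\in\D u_s(y+sa)$ for $0<s\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
For all $s>0$ and $z\in\R^d$, expanding the square gives
\begin{equation}\label{e:square}
F_s(y+sa,z)-F_s(y+sa,y)=\vp(z)-\vp(y)-a\cdot(z-y)+\frac{|z-y|^2}{2s}.
\end{equation}
For $s=t$ this is nonnegative, so a paraboloid of slope $a$ touches $\vp$ from below at $y$.
A paraboloid with Hessian $\lambda I$ touches from above, and its slope at $y$ must also be $a$.
This proves (i).

The right side of \eqref{e:square} increases as $s$ decreases. Hence $y$ minimizes
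$F_s(y+sa,\cdot)$ for $0<s\le t$, and \eqref{e:trial} at the point $y+sa$ and time $s$ is (ii).
\end{proof}

By (ii), $\D u_t(x)$ is never empty, so $u_t$ is $\lambda_t$-concave. By (i), $|a|\le K$, so
$u_t(x)=\min_{|a|\le K}\bigl(\frac12t|a|^2+\vp(x-ta)\bigr)$ is continuous in $(x,t)$.

\subsection{The viscous velocity as an approximate supergradient}
The solution of \eqref{e:burgers} is given by the Cole-Hopf formula
\[
u^\eps_t=-\eps\log\bigl(G_{\eps t}*e^{-\vp/\eps}\bigr),\qquad
G_\tau(x)=(2\pi\tau)^{-d/2}e^{-|x|^2/2\tau}.
\]
Given $x$, $t$ and $\eps$, let $\avg{\cdot}$ denote the average in $y$ with respect to the
probability density proportional to $e^{-F_t(x,y)/\eps}$. We may differentiate the convolution
on either factor, since $e^{-\vp/\eps}$ is locally Lipschitz and grows at most exponentially,
as does its gradient. The two results are
\begin{equation}\label{e:two}
v^\eps_t(x)=\avg{\frac{x-y}{t}}=\avg{\nabla\vp(y)}.
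\end{equation}
In particular $|v^\eps|\le K$.

\begin{prop}\label{p:key}
For $0<\eps\le\frac12$, $t>0$ and $x\in\R^d$, we have
$v^\eps_t(x)\in\D^{\delta_\eps(t)}u_t(x)$, where
\[
\delta_\eps(t)=\eps\Bigl(2K^2t+d\log\frac{2(1+\lambda t)}{\eps}\Bigr).
\]
\end{prop}

\begin{proof}
Let $E(y)=F_t(x,y)-u_t(x)$ be the excess action. Inequality \eqref{e:trial} holds for a.e.~$y$.
Averaging it and using \eqref{e:two}, we find
\[
u_t(x+h)\le u_t(x)+v^\eps_t(x)\cdot h+\tfrac12\lambda_t|h|^2+\avg{E}.
\]
It remains to bound $\avg{E}$. If $y_0$ is a minimizer, then $u_t(x)\le\vp(x)$ and
Lemma~\ref{l:min}(i) give
\[
\frac{|y-x|^2}{4t}-K^2t\ \le\ \frac{|y-x|^2}{2t}-K|y-x|\ \le\ E(y)\ \le\
\frac{1+\lambda t}{2t}|y-y_0|^2 .
\]
So by Jensen's inequality,
\[
\exp\Bigl(\frac{1-\eps}{\eps}\avg{E}\Bigr)\le\avg{e^{(1-\eps)E/\eps}}
=\frac{\int e^{-E}\,dy}{\int e^{-E/\eps}\,dy}
\le\frac{e^{K^2t}\,(4\pi t)^{d/2}}{\bigl(2\pi\eps t/(1+\lambda t)\bigr)^{d/2}}.
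\]
Taking logarithms and using $1-\eps\ge\frac12$, we obtain $\avg{E}\le\delta_\eps(t)$.
\end{proof}

\subsection{Passage to zero viscosity}
The field $v^\eps$ is bounded, and smooth for $t>0$, so \eqref{e:ode} has a global $K$-Lipschitz
solution for each $y$. We do not need to know that it is unique: below, $X^\eps_t(y)$ may be any
solution. The main result is Theorem~2.5 of \cite{LP}, with part (a) strengthened by an error bound.

\begin{theorem}\label{t:main}
Let $\vp$ be $K$-Lipschitz and $\lambda$-concave, where $\lambda\ge0$.
\begin{itemize}
\item[(a)] As $\eps\to0$, $X^\eps$ converges to a limit $X$, uniformly on $\R^d\times[0,\tau]$
for every $\tau>0$. For $0<\eps\le\frac12$ and all $y$ and $t$,
\begin{equation}\label{e:rate}
|X^\eps_t(y)-X_t(y)|^2\le 2t(1+\lambda t)\,\delta_\eps(t).
\end{equation}
\item[(b)] $X_t(\R^d)=\R^d$ for every $t\ge0$.
\item[(c)] Each path $t\mapsto X_t(y)$ is $K$-Lipschitz, and for $0\le s\le t$ and $y,z\in\R^d$,
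\begin{equation}\label{e:sticky}
\frac{|X_t(y)-X_t(z)|}{1+\lambda t}\le\frac{|X_s(y)-X_s(z)|}{1+\lambda s}\le|y-z| .
\end{equation}
Hence $X$ is locally Lipschitz on $\R^d\times[0,\infty)$, and two paths that meet at time $s$
coincide at all later times.
\item[(d)] For every $y$, problem \eqref{e:incl} has exactly one Lipschitz solution, namely
$x_t=X_t(y)$.
\end{itemize}
\end{theorem}

Call a Lipschitz curve $x\colon[0,\tau]\to\R^d$ a \emph{$\delta$-path} if
$\dot x_t\in\D^\delta u_t(x_t)$ for a.e.~$t$. The $0$-paths are the solutions of the inclusion.

\begin{lemma}\label{l:compare}
If $x$ is a $\delta$-path and $\hat x$ is a $\hat\delta$-path on $[0,\tau]$, then for
$0\le s\le t\le\tau$,
\[
\frac{|x_t-\hat x_t|^2}{(1+\lambda t)^2}\le\frac{|x_s-\hat x_s|^2}{(1+\lambda s)^2}
+2(\delta+\hat\delta)\int_s^t\frac{dr}{(1+\lambda r)^2}.
\]
In particular, if $x_0=\hat x_0$ then $|x_t-\hat x_t|^2\le2t(1+\lambda t)(\delta+\hat\delta)$.
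\end{lemma}

\begin{proof}
Write the inequality in \eqref{d:Ddelta} at $x_t$ with $z=\hat x_t$, and at $\hat x_t$ with
$z=x_t$. When we add the two, the values of $u_t$ cancel, leaving
\[
\tfrac12\tfrac{d}{dt}|x_t-\hat x_t|^2\le\lambda_t|x_t-\hat x_t|^2+\delta+\hat\delta
\qquad\text{for a.e. } t.
\]
Multiply by $2(1+\lambda t)^{-2}$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
1. \emph{(Convergence)} Since $\delta_\eps(t)$ increases with $t$, Proposition~\ref{p:key} shows
that $t\mapsto X^\eps_t(y)$ is a $\delta_\eps(\tau)$-path on $[0,\tau]$. By
Lemma~\ref{l:compare} with $\tau=t$,
\[
|X^\eps_t(y)-X^\eta_t(y)|^2\le2t(1+\lambda t)\bigl(\delta_\eps(t)+\delta_\eta(t)\bigr)
\qquad\text{for } 0<\eps,\eta\le\tfrac12.
\]
Thus $X^\eps$ is uniformly Cauchy on $\R^d\times[0,\tau]$, and letting $\eta\to0$ gives
\eqref{e:rate}. This proves (a). The limiting paths are $K$-Lipschitz because $|v^\eps|\le K$.

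2. \emph{(The inclusion)} Fix $y$ and $z$, and write $x^\eps_t=X^\eps_t(y)$, $x_t=X_t(y)$.
Proposition~\ref{p:key} says that
\[
\tfrac12\tfrac{d}{dt}|x^\eps_t-z|^2\le
u_t(x^\eps_t)-u_t(z)+\tfrac12\lambda_t|x^\eps_t-z|^2+\delta_\eps(t).
\]
Integrate over $[s,t]$, where $0<s<t$, and let $\eps\to0$. Since $u$ is continuous,
\[
\tfrac12|x_t-z|^2-\tfrac12|x_s-z|^2\le
\int_s^t\Bigl(u_r(x_r)-u_r(z)+\tfrac12\lambda_r|x_r-z|^2\Bigr)\,dr .
\]
If $\dot x_s$ exists, divide by $t-s$ and let $t\downarrow s$ to get
\[
\dot x_s\cdot(x_s-z)\le u_s(x_s)-u_s(z)+\tfrac12\lambda_s|x_s-z|^2 .
\]
As $z$ is arbitrary, this means $\dot x_s\in\D u_s(x_s)$. So $x$ solves \eqref{e:incl}.

3. \emph{(Uniqueness and stickiness)} Lemma~\ref{l:compare} with $\delta=\hat\delta=0$ gives
\eqref{e:sticky}, and shows that a $0$-path on any interval $[0,\tau]$ is determined by its
initial point. This proves (c) and (d).

4. \emph{(Surjectivity)} $X_0$ is the identity. Given $t>0$ and $x\in\R^d$, let $y$ minimize
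$F_t(x,\cdot)$. By Lemma~\ref{l:min}, the line $s\mapsto y+s\nabla\vp(y)$ is a $0$-path on
$[0,t]$ that ends at $x$. By step 3,
\begin{equation}\label{e:line}
X_s(y)=y+s\nabla\vp(y)\quad\text{for } 0\le s\le t,\qquad X_t(y)=x .
\end{equation}
This proves (b).
\end{proof}

\section{Mass measures and \MA\ measures}\label{s:mass}

Write $|B|$ for the Lebesgue measure of $B$. The mass distribution at time $t$ is the measure
$\rho_t(B)=|X_t\inv(B)|$. The function $w_t=\frac12|\cdot|^2-tu_t$ is the Legendre transform of
$\psi_t=\frac12|\cdot|^2+t\vp$. It is strongly convex because $t\lambda_t<1$, and
\begin{equation}\label{e:Dw}
\D w_t(x)=x-t\,\D u_t(x).
\end{equation}
Hence $\D w_t$ has a single-valued inverse $T_t=\nabla\psi_t^{**}$ defined on all of $\R^d$
\cite[\S23, \S26]{Rock}. The \MA\ measure of $w_t$ is
$\kappa_t(B)=|\D w_t(B)|=|T_t\inv(B)|$.

The next result was proved in \cite[Section~5.4]{LP}. Our proof uses the area formula
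\cite{EG}, which states that
\[
\int_{\R^d}\#\bigl(f\inv(x)\cap B\bigr)\,dx=\int_B|\det\nabla f|\,dy
\]
for Lipschitz $f\colon\R^d\to\R^d$ and Borel $B$. To identify the density we use, as do Liu and
Pego, the following result of McCann \cite[proof of Corollary~4.3]{McCann}: the absolutely
continuous part of the \MA\ measure of a convex function $w$ has density $\det\nabla^2w$, where
$\nabla^2 w$ is the Alexandrov Hessian.

\begin{theorem}\label{t:ac}
Fix $t>0$. For a.e.~$x$ there is a point $y$ with $X_t\inv(x)=T_t\inv(x)=\{y\}$. This point is
the strict minimizer of $z\mapsto\psi_t^{**}(z)-x\cdot z$, and
\[
X_s(y)=T_s(y)=y+s\nabla\vp(y)\quad\text{for } 0\le s\le t.
\]
The measures $\rho_t$ and $\kappa_t$ have the same absolutely continuous part, with density
$\det\nabla^2w_t$.
\end{theorem}

\begin{proof}
1. \emph{(A pre-image with two points is infinite)} We adapt a familiar argument for uniform limits
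of homeomorphisms. Let $Y^\eps(x)$ be the position at time $0$ of the viscous path that
passes through $x$ at time $t$. The map $Y^\eps$ is continuous: since $|v^\eps|\le K$, it is the
uniform limit as $s\downarrow0$ of the smooth backward flows from time $t$ to time $s$. With
$r_\eps^2=2t(1+\lambda t)\delta_\eps(t)$, Lemma~\ref{l:compare} gives
$|X_t(Y^\eps(x))-x|\le r_\eps$ for all $x$.

Suppose $X_t(y)=X_t(z)=x$ with $y\ne z$, and let $C$ be the image under $Y^\eps$ of the closed
ball of radius $r_\eps$ about $x$. Then $C$ is connected, it contains $y$ and $z$ by
\eqref{e:rate}, and $|X_t-x|\le2r_\eps$ on $C$. Every sphere centered at $y$ with radius between
$0$ and $|z-y|$ meets $C$. Letting $\eps\to0$, we see that the minimum of $|X_t-x|$ on such a
sphere is zero. So $X_t\inv(x)$ is infinite.

2. \emph{(Unique pre-images)} Each set $X_t\inv(x)$ is nonempty and lies within distance $Kt$ of
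$x$. By the area formula on large balls, it is finite for a.e.~$x$, hence a singleton by step 1.
Let $G$ be a Borel set of full measure on which this holds and $w_t$ is differentiable. For
$x\in G$, let $y$ minimize $F_t(x,\cdot)$. Then $X_t\inv(x)=\{y\}$ by \eqref{e:line}.
Lemma~\ref{l:min} and \eqref{e:Dw} give $y\in\D w_s(y+s\nabla\vp(y))$, so
$T_s(y)=y+s\nabla\vp(y)=X_s(y)$ for $0\le s\le t$. In particular $T_t\inv(x)=\D w_t(x)=\{y\}$,
and this is the set of minimizers of $z\mapsto\psi_t^{**}(z)-x\cdot z$.

3. \emph{(Densities)} By step 2, $\rho_t$ and $\kappa_t$ agree on Borel subsets of $G$. The
complement of $G$ is Lebesgue-null, so their absolutely continuous parts are equal. McCann's
result supplies the density.
\end{proof}

\section{The planar three-sector example}\label{s:sector}

Let $v_1,v_2,v_3\in\R^2$ be the vertices of a nondegenerate closed triangle $\triangle$ with
circumcenter $v_\star$, and take $\vp(y)=\min_iv_i\cdot y$. The following criterion is from
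\cite[Section~6.3]{LP}, where it is proved by computing the pre-images of all points under $X_t$.
Bogaevsky \cite{B04} had observed that a junction of three shocks may either trap matter or let
it pass. We replace the computation of pre-images by a scaling argument.

\begin{prop}
If $v_\star\in\triangle$, then $X_t=T_t$, and hence $\rho_t=\kappa_t$, for all $t>0$. If
$v_\star\notin\triangle$, then $\rho_t(\{tv_\star\})=0<\kappa_t(\{tv_\star\})$ for all $t>0$.
\end{prop}

\begin{proof}
1. \emph{(Reduction)} Interchanging minima in \eqref{e:HL} gives
$u_t(x)=\min_i(v_i\cdot x-\frac12t|v_i|^2)$. Replacing each $v_i$ by $v_i-v_\star$ changes
$\D u_t(x)$ to $\D u_t(x+tv_\star)-v_\star$, and so subtracts $tv_\star$ from both $X_t$ and
$T_t$. We may therefore assume $v_\star=0$. Then the $v_i$ have equal length, and
\[
\D u_t(x)=\D\vp(x)=\co\{v_i:\ v_i\cdot x=\vp(x)\}.
\]
This set depends neither on $t$ nor on the length of $x\ne0$.

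2. \emph{(The case $0\notin\triangle$)} By \eqref{e:Dw}, $\kappa_t(\{0\})=t^2|\triangle|>0$.
Choose $e\in\R^2$ with $e\cdot q\ge1$ for all $q\in\triangle$. Then $t\mapsto e\cdot X_t(y)$ is
strictly increasing, so the closed sets $N_t=X_t\inv(0)$, $t>0$, are pairwise disjoint.
Uniqueness for \eqref{e:incl} gives $X_{ct}(cy)=cX_t(y)$ for $c>0$, whence $|N_t|=t^2|N_1|$.
Uncountably many disjoint sets in the plane cannot all have positive measure. So
$\rho_t(\{0\})=|N_t|=0$.

3. \emph{(The case $0\in\triangle$)} By uniqueness, the paths are as follows. In the open sector
where $\D\vp=\{v_i\}$, a path has velocity $v_i$ as long as it has not reached the boundary. On
the open ray where $\D\vp=\co\{v_i,v_j\}$, the velocity $\frac12(v_i+v_j)$ is admissible, and it is
tangent to the ray because $|v_i|=|v_j|$. So a path can leave this ray only at the origin. There it
stays, since $0\in\D\vp(0)$. Consequently $\D\vp(X_s(y))\subset\D\vp(X_t(y))$ for $s\le t$. The
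latter set is closed and convex, so it contains the mean velocity $(X_t(y)-y)/t$. By
\eqref{e:Dw} this says $y\in\D w_t(X_t(y))$, that is, $T_t(y)=X_t(y)$.
\end{proof}

\end{document}
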